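\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{counterexample}[theorem]{Counterexample}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\rH}{\widetilde{H}}

\title[Short proofs for strands and shifts]{Short proofs for strands and maximal shifts of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abedelfatah and Nevo proved that the $j$-strand of an edge ideal is always connected for $j=2,3$, and need not be for any $j>3$. We give a shorter proof, in which the case $j=3$ rests on a single count of neighbors along an induced cycle. We also give a short proof of their subadditivity theorem for maximal shifts. It yields $t_{a+b}\leq t_a+t_b$ for all monomial ideals and all $a,b$, a theorem of Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker.
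\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be any field and let $I$ be a proper monomial ideal in the standard graded ring $S=K[x_1,\ldots,x_n]$. Which entries of the Betti table of $I$ can be nonzero together? Abedelfatah and Nevo \cite{AN} proved two theorems on this for ideals generated in degree $2$, one about the rows of the table and one about its columns. We give simpler proofs of both. Apart from basic homological algebra, we use only polarization and Hochster's formula.

(I)
The \emph{$j$-strand} of $I$ is the sequence $(\beta_{i,i+j}(I))_{i\geq0}$. It is \emph{connected} if no zero term lies between two nonzero terms. The following question is due to Conca (see \cite{AN}) and Whieldon \cite[Question 7.1(2)]{Whieldon}.

\begin{question}\label{q}
If $I$ is generated in degree $2$, must all its strands be connected?
\end{question}

The main theorem of \cite{AN} settles it for each $j$.

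\begin{theorem}[Abedelfatah--Nevo]\label{thm:I}
The $2$-strand and the $3$-strand of a monomial ideal generated in degree $2$ are connected, over every field. For each $j>3$, some monomial ideal generated in degree $2$ has a disconnected $j$-strand over every field.
\end{theorem}

Later papers \cite{BH,JK} answer Question~\ref{q} positively for special classes of graphs, but we know of no proof of Theorem~\ref{thm:I} other than the original one.

The difficult case is $j=3$. As in \cite{AN}, a gap in the strand produces a long induced cycle $C$ and a shorter one, and we count the neighbors on $C$ of a vertex of the shorter cycle. These ideas, including the lower bound of six neighbors, come from Steps 1 and 4 of \cite[Theorem 3.3]{AN}. That proof chooses two special vertices, distinguishes the ways in which the two cycles intersect, and then analyzes how the neighbors of the two vertices interlace on $C$. Our observation is that the count, applied to every vertex of \emph{every} shorter induced cycle, shows that no such cycle meets $C$. This gives a contradiction almost at once, and both case analyses disappear. For $j>3$ we use an explicit variant of the gluing construction in \cite[Counterexample 3.2]{AN}, and verify it with one direct sum decomposition in place of three Mayer--Vietoris sequences. See Section~\ref{sec:strands}.

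(II)
Let $t_i$ be the largest $j$ with $\beta_{i,j}(S/I)\neq0$, and put $t_i=0$ if there is no such $j$.

\begin{theorem}[\cite{ABHMW}]\label{thm:II}
For every monomial ideal, over every field, $t_{a+b}\leq t_a+t_b$ for all $a,b\geq0$.
\end{theorem}

For edge ideals and $b\leq3$ this is the second theorem of \cite{AN}, whose proof uses Theorem~\ref{thm:I}. The case $b=1$ is due to Fern\'andez-Ramos and Gimenez \cite{FG} for edge ideals, and to Herzog and Srinivasan \cite{HS} in general. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} proved the full statement. They model the minimal resolution by a \emph{synor complex} inside the chain complex of the lcm-lattice, construct a shuffle product, and write cycles as sums of products of two synor chains.

We keep their multigraded formulation and their idea of representing a class by pairs of syzygies, but need neither construction. Instead we compare the two obvious copies of the minimal resolution $F$ in Herzog's complex $F*F$ \cite{Herzog}. This proof, in Section~\ref{sec:sub}, is independent of Theorem~\ref{thm:I}.

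\section{Preliminaries}

We write $\beta_{i,j}(M)=\dim_K\Tor_i^S(M,K)_j$, and take all homology with coefficients in $K$. Let $\Delta$ be a simplicial complex with vertex set $[n]=\{1,\ldots,n\}$. The monomials $\prod_{i\in\sigma}x_i$ with $\sigma\notin\Delta$ generate its Stanley--Reisner ideal $I_\Delta$. The faces contained in a set $W$ form the induced subcomplex $\Delta[W]$. The complex is \emph{flag} if every clique of its graph is a face. The ideals $I_\Delta$ with $\Delta$ flag are exactly the \emph{edge ideals}, those generated by squarefree monomials of degree $2$.

Polarization replaces each generator $x_i^2$ of a quadratic monomial ideal by $x_iy_i$, with $y_i$ a new variable, and preserves the graded Betti numbers \cite[Corollary 1.6.3]{HH}. So Theorem~\ref{thm:I} is a statement about edge ideals.

\begin{theorem}[Hochster; see {\cite[Theorem 8.1.1]{HH}}]
For $i\geq0$ and $j\geq2$,
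\[
\beta_{i,i+j}(I_\Delta)=\sum_{W\subseteq[n],\ |W|=i+j}\dim_K\rH_{j-2}(\Delta[W]).
\]
\end{theorem}

For $r\geq0$ put
\[
N_r(\Delta)=\{\,|W| : W\subseteq[n],\ \rH_r(\Delta[W])\neq0\,\}.
\]
All elements of this set are at least $r+2$. Hence \emph{the $j$-strand of $I_\Delta$ is connected if and only if $N_{j-2}(\Delta)$ is an interval of integers}, possibly empty.

A \emph{hole} is a chordless cycle of length at least $4$ in the graph of $\Delta$. We use the same letter for a hole and its vertex set, and regard a hole as a $1$-cycle by orienting it. We need two standard facts.

\begin{lemma}\label{lem:holes}
Let $\Delta$ be flag.
\begin{enumerate}
\item[(a)] The classes of the holes span $\rH_1(\Delta)$.
\item[(b)] If a vertex $x$ of a hole $D$ has no neighbor outside $D$, then $\rH_1(\Delta)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The oriented cycles of the graph span all $1$-cycles. A cycle with a chord is a sum of two shorter cycles, and a cycle of length $3$ bounds because $\Delta$ is flag.

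(b) The two neighbors of $x$ are nonadjacent, so $x$ lies in no triangle. Thus the edges at $x$ occur in $D$ but in no boundary.
\end{proof}

\section{Strand connectivity}\label{sec:strands}

The case $j=2$ of Theorem~\ref{thm:I} is well known.

\begin{remark}\label{rem:two}
The set $N_0(\Delta)$ is an interval.
\end{remark}

\begin{proof}
If $\Delta[W]$ is disconnected, keep two vertices from different components and delete the others one at a time. This shows that $2,\ldots,|W|\in N_0(\Delta)$.
\end{proof}

For $j=r+2>3$ we follow \cite{AN} in gluing a small complex to distant vertices of a flag sphere.

\begin{counterexample}\label{ex}
Let $r\geq2$. Cut off the corners of an $(r+1)$-dimensional cube so that the $2^{r+1}$ new facets are pairwise disjoint, and let $A$ be the set of these facets. Let $T$ be the barycentric subdivision of the boundary of the resulting polytope. Thus $T$ is a flag $r$-sphere: its $n$ vertices are the nonempty proper faces of the polytope, and two are adjacent when one contains the other.

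Choose $r+1$ disjoint pairs in $A$. Let $O$ be the flag complex on $A$ whose only non-edges are these pairs, and let $\Delta=T\cup O$. Then $\Delta$ is flag, and over every field $N_r(\Delta)$ is not an interval.
\end{counterexample}

\begin{proof}
Disjoint facets are not adjacent in $T$ and have no common neighbor in $T$. So a clique of $\Delta$ with two vertices in $A$ lies in $A$ and is a face of $O$. Any other clique uses only edges of $T$ and is a face of $T$. Hence $\Delta$ is flag.

Since $T$ and $O$ share no edge, the chain groups of $\Delta[W]$ in positive dimensions are the direct sums of those of $T[W]$ and $O[W\cap A]$. As $r\geq2$,
\[
\rH_r(\Delta[W])\cong\rH_r(T[W])\oplus\rH_r(O[W\cap A])\qquad\text{for all }W.
\]
Let $B$ be the union of the chosen pairs. Then $O[B]$ is an octahedral $r$-sphere, so both $|B|$ and $n$ belong to $N_r(\Delta)$. Moreover $|A\setminus B|=2^{r+1}-2(r+1)\geq2$, and in particular $|B|<n-1$.

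Now let $|W|=n-1$. Then $T[W]$ is a proper subcomplex of an $r$-sphere, and $O[W\cap A]$ is a cone with apex in $A\setminus B$. Both summands vanish, so $n-1\notin N_r(\Delta)$.
\end{proof}

It remains to treat $j=3$.

\begin{theorem}\label{thm:three}
If $\Delta$ is flag, then $N_1(\Delta)$ is an interval.
\end{theorem}

\begin{proof}
Otherwise there is $k\notin N_1(\Delta)$ such that $N_1(\Delta)$ contains $k+1$ and a number smaller than $k$. Call a hole \emph{short} if it has at most $k$ vertices. A short hole exists by Lemma~\ref{lem:holes}(a), so $k\geq4$.

\smallskip
Step 1: \emph{There is a hole $C$ with $k+1$ vertices.}

Take $W$ with $|W|=k+1$ and $\rH_1(\Delta[W])\neq0$. By Lemma~\ref{lem:holes}(a), some hole $C\subseteq W$ does not bound in $\Delta[W]$, and hence does not bound in any subcomplex containing it. So no $k$-subset of $W$ contains $C$, that is, $C=W$.

\smallskip
Step 2: \emph{Every vertex of a short hole lies outside $C$ and has at least six neighbors on $C$.}

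Let $D$ be a short hole, let $x\in D$, and let $d$ be the number of neighbors of $x$ in $C\setminus D$. Delete these neighbors from $C\cup D$ to get a set $U$. By Lemma~\ref{lem:holes}(b), every set between $D$ and $U$ induces a complex with $\rH_1\neq0$, so none of them has size $k$. As $|D|\leq k$, this forces $|U|\leq k-1$. Since $|U|=k+1+|D\setminus C|-d$, we get
\[
d\geq|D\setminus C|+2.
\]
No proper subset of $C$ contains a cycle, so $D\not\subseteq C$ and $d\geq3$. A vertex of $C$ has only two neighbors on $C$, and therefore $x\notin C$. This holds for all $x\in D$, so $|D\setminus C|=|D|\geq4$ and $d\geq6$.

\smallskip
Step 3: \emph{Some short hole meets $C$, contrary to Step 2.}

Take a short hole $D$; it is disjoint from $C$. If every vertex of $D$ is adjacent to every vertex of $C$, then two nonadjacent vertices of $D$ and two nonadjacent vertices of $C$ form a hole of length $4$, as required.

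Otherwise, let $x\in D$ and $v\in C$ be nonadjacent. Walk from $v$ along $C$ in each direction until the first neighbor of $x$. The arc so traced has $v$ in its interior, and only its two ends are adjacent to $x$. It omits the other neighbors of $x$ on $C$, of which there are at least four. So it is an induced path with at most $k-3$ vertices, and together with $x$ it forms a short hole meeting $C$.
\end{proof}

Remark~\ref{rem:two}, Counterexample~\ref{ex} and Theorem~\ref{thm:three} together prove Theorem~\ref{thm:I}.

\section{The subadditivity problem}\label{sec:sub}

Let $I$ be any proper monomial ideal and let $F$ be the minimal multigraded free resolution of $S/I$, with $F_0=S$. We write multidegrees as monomials. Fix a homogeneous basis of $F$ containing $1\in F_0$. A basis element $f$ has a homological degree $|f|$ and a multidegree $m_f$. The part of $F$ in multidegree $m$ is a complex of vector spaces $F(m)$, with basis $\{(m/m_f)f : m_f\text{ divides }m\}$. Put
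\[
G=\bigoplus_m F(m)\otimes_K F(m),
\]
with the usual tensor product differential, and give the summand indexed by $m$ the multidegree $m$. Letting each monomial $u$ act by $v\otimes w\mapsto uv\otimes uw$ makes $G$ a complex of multigraded $S$-modules.

This is Herzog's complex $F*F$, written one multidegree at a time. The next lemma is a special case of \cite[Theorem 2.1]{Herzog}; in this description its proof is immediate.

\begin{lemma}\label{lem:G}
The complex $G$ is a free resolution of $S/I$. It has a basis indexed by the pairs $(f,g)$ of basis elements of $F$, namely
\[
f*g=(\ell/m_f)f\otimes(\ell/m_g)g,\qquad\text{where }\ell=\lcm(m_f,m_g).
\]
\end{lemma}

\begin{proof}
The monomial multiples of the $f*g$ in multidegree $m$ are the tensors $(m/m_f)f\otimes(m/m_g)g$ with $m_f$ and $m_g$ dividing $m$. These form a $K$-basis of $F(m)\otimes_KF(m)$, so the $f*g$ form an $S$-basis of $G$. In particular $G_0=S\cdot(1*1)\cong S$.

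The homology of $F(m)$ is zero if $m\in I$, and is $K$ in degree $0$ otherwise. By the K\"unneth formula the same holds for $F(m)\otimes_KF(m)$. Thus $G$ resolves $S/I$.
\end{proof}

We can now prove the multigraded form of subadditivity, which is stated in \cite{ABHMW} in terms of lattices.

\begin{proposition}\label{prop:lcm}
Let $a,b\geq0$ and let $e$ be a basis element of $F_{a+b}$. Then there are basis elements $f\in F_a$ and $g\in F_b$ with $m_e=\lcm(m_f,m_g)$.
\end{proposition}

\begin{proof}
Let $Q$ be the part of $G\otimes_SK$ in multidegree $m_e$. The $f*g$ with $\lcm(m_f,m_g)=m_e$ form a $K$-basis of $Q$. Let $Q_{p,q}$ be the span of those with $|f|=p$ and $|g|=q$, so that
\[
\partial Q_{p,q}\subseteq Q_{p-1,q}\oplus Q_{p,q-1}.
\]
We must show that $Q_{a,b}\neq0$.

For $v\in F(m)$, the rules $v\mapsto v\otimes m$ and $v\mapsto m\otimes v$, with $m$ viewed in $F_0$, define two $S$-linear chain maps $F\to G$. They send $e$ to $e*1$ and $1*e$, respectively. Both lift the identity of $S/I$, so by the comparison theorem for free resolutions they induce the same isomorphism $H(F\otimes_SK)\to H(G\otimes_SK)$. As $F$ is minimal, $e$ gives a nonzero class in $H(F\otimes_SK)$. Hence $e*1$ is not a boundary in $Q$, while
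\[
e*1-1*e=\partial h
\]
for some $h\in Q$ of homological degree $a+b+1$.

Write $h=h'+h''$, where $h'$ collects the components with $p>a$ and $h''$ those with $p\leq a$. Then
\[
e*1-\partial h'=1*e+\partial h''.
\]
All components of the left side have $p\geq a$, and all components of the right side have $p\leq a$. So this element lies in $Q_{a,b}$. It is nonzero because $e*1$ is not a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
If $F_{a+b}=0$ there is nothing to prove. Otherwise apply Proposition~\ref{prop:lcm} to a basis element $e\in F_{a+b}$ of degree $t_{a+b}$, to get
\[
t_{a+b}=\deg\lcm(m_f,m_g)\leq\deg m_f+\deg m_g\leq t_a+t_b.\qedhere
\]
\end{proof}

\end{document}
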